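\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{nosep}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exact Thresholds for Online Ramsey Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the game in which the edges of a random graph arrive one at a time and must be colored at once, avoiding a monochromatic copy of a graph $F$.
Belfrage, Mütze and Spöhel bounded its threshold from above using a deterministic game with a density restriction, and asked whether the best such bound is the threshold.
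We prove that whenever a best bound exists, it is the threshold up to a constant factor, and that one exists exactly when the critical density is rational.
We also show that the deterministic game is decidable at every rational density.
The results hold for any number of colors, in the asymmetric setting, and for uniform hypergraphs.
We leave open whether the critical density can be irrational.
\end{abstract}

\section{Introduction}
Fix $k,r\ge2$ and $k$-uniform hypergraphs ($k$-graphs) $F_1,\dotsc,F_r$, each with at least one edge and not all of them matchings.
An $r$-coloring of the edges of a $k$-graph is \emph{proper} if, for every $i$, it has no copy of $F_i$ colored $i$.
In the \emph{online game}, the edges of the complete $k$-graph on $[n]$ arrive in a uniformly random order. A player, called Painter, colors each edge on arrival, and she loses once her coloring is not proper.
Let $P(n,N)$ be the least probability, over all her strategies, of losing within $N$ steps.
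We call $N_0=N_0(n)$ a \emph{threshold} if $P(n,N)\to0$ for $N\ll N_0$ and $P(n,N)\to1$ for $N\gg N_0$.

Most earlier work concerns the case $k=2$ and $F_1=\dotsb=F_r=F$.
If Painter sees all edges in advance, the threshold is given by the theorem of Rödl and Ruciński~\cite{RR95}.
The online game was introduced by Friedgut, Kohayakawa, Rödl, Ruciński and Tetali~\cite{FKRRT}, who found the threshold $n^{4/3}$ for triangles and two colors.
Marciniszyn, Spöhel and Steger~\cite{MSS1,MSS2} analyzed greedy strategies and proved them optimal for two colors and a class of graphs that includes cliques and cycles.
Noever~\cite{Noe} extended this to any number of colors for the $2$-balanced graphs in that class.
Greedy strategies are not optimal in general~\cite{MSS1}.

Belfrage, Mütze and Spöhel~\cite{BMS} proposed an approach that applies to every graph.
In their \emph{deterministic game} the edges are chosen by a second player, Builder, subject to a restriction on the density
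$m(G)=\max_{H\subset G}e(H)/v(H)$
of the board $G$. We consider both the restriction $m\le d$ and the restriction $m<d$.
Builder \emph{wins} if he can force an improper coloring on some finite vertex set, and otherwise Painter wins.
The \emph{online Ramsey density} is
\[m^*=\inf\{d:\text{Builder wins under the restriction }m\le d\}.\]
It is finite by Ramsey's theorem. It exceeds $1/k$, as Painter may always use a color $i$ for which $F_i$ is not a matching.

\begin{theorem}[Belfrage, Mütze and Spöhel]\label{thm:bms}
Let $k=2$. If Builder wins under the restriction $m\le d$, then $P(n,N)\to1$ for $N\gg n^{2-1/d}$.
\end{theorem}

They asked two questions~\cite[Section 1.1]{BMS}, and answered both for forests.
First, is the best bound obtainable from Theorem~\ref{thm:bms} the threshold?
Second, does a win for Painter under $m\le d$ imply a lower bound of $n^{2-1/d}$ on the threshold?
For the vertex-coloring version, Mütze, Rast and Spöhel~\cite{MRS} proved that the corresponding density is a computable rational number, that the infimum is attained, and that it gives the threshold. They asked whether a similar threshold result holds for edge colorings, and noted that the other three statements were also unknown there.

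Our main result answers the first question whenever there is a best bound, and determines when this happens.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $m^*$ is rational;
\item Builder wins under the restriction $m\le m^*$;
\item the online game has a threshold $n^{\alpha}$ with $\alpha$ rational.
\end{enumerate}
If they hold, then
\[\lim_{n\to\infty}P(n,N)=\begin{cases}1&\text{if }N\gg n^{k-1/m^*},\\0&\text{if }N\ll n^{k-1/m^*},\end{cases}\]
and the threshold is coarse: $\limsup P(n,N)<1$ whenever $N=O(n^{k-1/m^*})$.
\end{theorem}

The random board is far denser than anything Builder may draw, and only its small subgraphs obey his restriction. Thus a strategy for the deterministic game cannot be used on it directly. We overcome this with the following theorem.

\begin{theorem}\label{thm:local}
Let $d>1/k$ be rational, and fix one of the restrictions $m\le d$ and $m<d$.
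\begin{enumerate}[label=(\roman*)]
\item If Painter wins, then there are a constant $L$ and a strategy that keeps her coloring proper on any board, for as long as all subgraphs with at most $L$ vertices obey the restriction.
\item There is an algorithm that, given $F_1,\dotsc,F_r$ and the restriction, decides which player wins.
\end{enumerate}
\end{theorem}

This answers the second question for every $d$, with the possible exception of one irrational value.

\begin{corollary}\label{cor:lower}
Suppose that Painter wins under the restriction $m\le d$, and that $d$ is rational or $d\ne m^*$. Then $P(n,N)\to0$ whenever $N=O(n^{k-1/d})$.
\end{corollary}

When $m^*$ is rational it can be computed exactly: search for the rational $d$ at which Builder wins under $m\le d$ and Painter wins under $m<d$.

Theorem~\ref{thm:main} also solves the deterministic game in cases where the online threshold is known.
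Let $F$ be a clique or a cycle with $v\ge3$ vertices and $e$ edges, and put $d_1=e/v$ and $d_{i+1}=e/(v-2+1/d_i)$.
The threshold with $r$ colors is $n^{2-1/d_r}$~\cite{Noe}. Hence Builder wins under $m\le d$ if and only if $d\ge d_r$.
For triangles and three colors the critical value is $9/5$, which the Builder strategies of Balogh and Butterfield~\cite{BB} did not reach.

We do not prove that $m^*$ is always rational, and this is the one respect in which we fall short of the vertex-coloring results of~\cite{MRS}. If $m^*$ is irrational, our bounds leave a gap of $n^{o(1)}$.

The proof resembles in outline the argument that Zohar~\cite{Zoh}, extending Rödl and Ruciński~\cite{RR97}, used for the 0-statement of the asymmetric random Van der Waerden theorem. A deterministic lemma shows that coloring can fail only in the presence of a small blocking hypergraph, and a probabilistic lemma excludes these.
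In both arguments, an element which is not covered by a rare configuration may be given a fixed color. Here this is done over all degrees of rarity.
Our main tool is the survival game of Kierstead and Konjevod~\cite{KK}; see~\cite{GHK} for a precursor and~\cite{CLS} for a recent use.
The closed sets below go back to Shelah and Spencer~\cite{SS} and Hrushovski~\cite{Hru}, and the function $\mu$ is also used in~\cite{MRS}.

Section~\ref{sec:prelim} collects the tools we need.
Section~\ref{sec:one} extends Theorem~\ref{thm:bms} to hypergraphs; the argument is that of~\cite{BMS} and is given for completeness.
In Section~\ref{sec:glue} we show that Painter's winning positions may be chosen so that they can be glued together.
In Section~\ref{sec:zero} we prove Theorem~\ref{thm:local} and deduce the other results.

\section{Preliminary results}\label{sec:prelim}
Subgraphs need not be induced and may have isolated vertices. A set of vertices is \emph{independent} if it contains no edge.

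Except in Section~\ref{sec:one}, we fix a rational $d>1/k$ and one of the two restrictions. Write $\theta=1/d=a/b$ with $a,b\in\mathbb{N}$, and set
\[\mu(H)=v(H)-\theta e(H).\]
All values of $\mu$ are multiples of $1/b$, and for any two subgraphs of a $k$-graph,
\begin{equation}\label{eq:mod}
\mu(H\cup H')+\mu(H\cap H')=\mu(H)+\mu(H').
\end{equation}
Let $\lambda_*=0$ for the restriction $m\le d$, and $\lambda_*=1/b$ for the restriction $m<d$.
A $k$-graph obeys the restriction if and only if $\mu(H)\ge\lambda_*$ for every subgraph $H$ with at least one vertex. We call such $k$-graphs \emph{admissible}.

\begin{definition}
For $S\subset V(G)$, let
\[\delta_G(S)=\min\{\mu(H):H\subset G,\ S\subset V(H)\}.\]
A set $U\subset V(G)$ is \emph{closed} in $G$ if $\delta_G(U)=\mu(G[U])$.
\end{definition}

\begin{lemma}\label{lem:closed}
Let $G$ be a $k$-graph.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is closed in $G$ and $U$ is closed in $G[Z]$, then $U$ is closed in $G$. In particular, every subset of a closed independent set is closed.
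\item Let $U$ be closed in $G$, and form $G'$ by adding edges inside $U$. Every closed set of $G$ that contains $U$ is closed in $G'$. If $G$ and $G'[U]$ are admissible, then so is $G'$.
\item Suppose that $V(G)=Z_1\cup Z_2$ and that every edge lies inside $Z_1$ or inside $Z_2$. If $Z_1\cap Z_2\subset U\subset Z_1$ and $U$ is closed in $G[Z_1]$, then $U\cup Z_2$ is closed in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z$ is closed in $G$, then \eqref{eq:mod} gives, for every $H\subset G$,
\begin{equation}\label{eq:cut}
\mu(H)-\mu(H\cap G[Z])=\mu(H\cup G[Z])-\mu(G[Z])\ge0.
\end{equation}
This implies (i), since in an edgeless $k$-graph every set is closed.

For (ii), if $U\subset Z\subset Z'$, then the new edges do not change $\mu(G[Z'])-\mu(G[Z])$. This proves the first assertion. Now let $H\subset G'$ have a vertex. If $V(H)$ misses $U$, then $H\subset G$. Otherwise \eqref{eq:cut} gives $\mu(H)\ge\mu(H\cap G'[U])\ge\lambda_*$.

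For (iii), let $Y\supset U\cup Z_2$. The graphs $G[Y\cap Z_1]$ and $G[U\cup Z_2]$ have union $G[Y]$ and intersection $G[U]$. Hence
\[\mu(G[Y])-\mu(G[U\cup Z_2])=\mu(G[Y\cap Z_1])-\mu(G[U])\ge0.\qedhere\]
\end{proof}

The \emph{$(p,s,t)$-survival game} is played by Presenter and Chooser.
Presenter starts by choosing a finite set $S$. In each round he names a $p$-element set $P\subset S$, and Chooser \emph{marks} an $s$-element set $M\subset P$. The vertices of $P\setminus M$ are then removed from $S$, and all marked sets that meet them are discarded. Presenter wins once $S$ contains a $t$-element set all of whose $s$-element subsets are marked.

\begin{theorem}[Kierstead and Konjevod \cite{KK}]\label{thm:survival}
For all positive integers $p,s,t$ with $s\le p$, Presenter has a winning strategy in the $(p,s,t)$-survival game.
\end{theorem}

Finally, we use Harris's inequality~\cite{Har} in the following form: in a binomial random $k$-graph, the probability that several decreasing events all occur is at least the product of their probabilities.

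\section{The 1-statement}\label{sec:one}
This section is devoted to the following extension of Theorem~\ref{thm:bms}.

\begin{theorem}\label{thm:one}
If Builder wins under the restriction $m\le d$, then $P(n,N)\to1$ for $N\gg n^{k-1/d}$.
\end{theorem}
\begin{proof}
Let $p=N/\binom nk$. As $P(n,N)$ increases with $N$, we may assume that $n^{-1/d}\ll p\ll1$. Any given $j$ edges are among the first $N$ with probability at most $p^j$.

Fix a winning strategy for Builder on $[t]$ and any strategy for Painter in the online game. Let $T=\binom tk$, and consider $T$ consecutive phases of $\lfloor N/T\rfloor$ steps each.
We show, by induction on $i\le T$, that for some $c_i>0$ the following holds a.a.s.\ after $i$ phases. Either Painter has lost, or some colored $k$-graph $X$ on $[t]$, reached by Builder's strategy after $i$ moves, has at least $c_in^tp^i$ color-preserving embeddings into the board.
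This suffices, because Builder wins within $T$ moves.

The case $i=0$ is clear. Suppose that $X$ is as above and Painter has not lost, so $X$ is properly colored. Let $e$ be Builder's next move and let $X^+=X+e$. We first count embeddings into the board after $i$ phases, ignoring colors.

The expected number of embeddings of $X^+$ is at most $n^tp^{i+1}=o(n^tp^i)$.
Next, consider pairs $(\varphi,\psi)$ of embeddings of $X$ with $\varphi(e)=\psi(e)$, grouped by $U=\varphi^{-1}(\psi([t]))$. Their expected number is
\[O\Big(\sum_{U\supset e}n^{2t-|U|}p^{2i-e(X[U])}\Big)
=O\Big(\sum_{U\supset e}\frac{n^{2t}p^{2i+1}}{n^{|U|}p^{e(X^+[U])}}\Big)=o(n^{2t}p^{2i+1}),\]
since $m(X^+)\le d$.
By Markov's inequality, the two counts are a.a.s.\ $o(n^tp^i)$ and $o(n^{2t}p^{2i+1})$, for all of the finitely many choices of $X$.

Condition on such an outcome of the first $i$ phases. For a non-edge $f$ of the board, let $w(f)$ count the color-preserving embeddings of $X$ that map $e$ to $f$. Then
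\[\sum_f w(f)\ge c_in^tp^i/2\quad\text{and}\quad\sum_f w(f)^2=o(n^{2t}p^{2i+1}).\]
Let $Z$ be the sum of $w(f)$ over the edges $f$ of the next phase. Each non-edge arrives in that phase with probability $(1+o(1))p/T$, and these events are negatively correlated. Thus $\mathbb{E}Z\ge c_in^tp^{i+1}/(3T)$ and $\operatorname{Var}Z=o(n^{2t}p^{2i+2})$.
By Chebyshev's inequality, a.a.s.\ $Z\ge\mathbb{E}Z/2$. The color that contributes most to $Z$ completes the induction, with $c_{i+1}=c_i/(6rT)$.
\end{proof}

\section{Gluing positions}\label{sec:glue}
Throughout this section we assume that Painter wins the deterministic game.
The idea is to confine her to a minimal class of positions in which she can still survive. By minimality, Builder can force every position of this class. The survival game then lets him force one position on top of another.

\begin{definition}
A \emph{position} is a finite admissible $k$-graph with linearly ordered vertices and $r$-colored edges. Isomorphisms of positions preserve the order and the colors.
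An isomorphism-invariant class $\W$ of positions is \emph{stable} if:
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item it contains all edgeless positions;
\item if $X\in\W$ and $U$ is closed in $X$, then $X[U]\in\W$;
\item if $X\in\W$, $e$ is a non-edge of $X$, and $X+e$ is admissible, then $X+e\in\W$ for some color of $e$.
\end{enumerate}
We call $X[U]$, for $U$ closed in $X$, a \emph{closed part} of $X$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\cS$ be an isomorphism-invariant class of positions. Suppose that, for every $t$, Painter can keep the position in $\cS$ throughout the deterministic game on $[t]$. Then there is a stable class that consists of closed parts of members of $\cS$.
\end{lemma}
\begin{proof}
Call $Y\in\cS$ \emph{safe} if, starting from $Y$, Painter can stay in $\cS$ for the rest of the game on $V(Y)$. Take all closed parts of safe positions.
Property (W1) holds by assumption, and (W2) follows from Lemma~\ref{lem:closed}(i).
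For (W3), let $X=Y[U]$ with $Y$ safe and $U$ closed, and suppose that $X+e$ is admissible. By Lemma~\ref{lem:closed}(ii), $Y+e$ is admissible and $U$ is closed in it. Since $Y$ is safe, some color of $e$ makes $Y+e$ safe.
\end{proof}

Taking $\cS$ to be the class of properly colored positions, we obtain a stable class of properly colored positions.
The intersection of a chain of stable classes is stable, as there are only finitely many colors to choose from in (W3).
By Zorn's lemma, there is therefore a \emph{minimal} stable class of properly colored positions. We fix one and denote it by $\W$.

\begin{lemma}\label{lem:force}
For every $X\in\W$ there is an integer $t(X)\ge v(X)$ with the following property. Let $Y\in\W$, and let $P$ be a closed independent set of $t(X)$ vertices of $Y$. Then one can add colored edges inside $P$ to obtain some $Y'\in\W$ such that $Y'[P]$ has a closed part isomorphic to $X$.
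\end{lemma}
\begin{proof}
Let $\cS$ consist of the members of $\W$ that have no closed part isomorphic to $X$.
If Painter could stay in $\cS$ on every $[t]$, then Lemma~\ref{lem:stable} and (W2) would give a stable subclass of $\W$ that omits $X$. This contradicts minimality.
Hence, for some $t=t(X)$, which we may take to be at least $v(X)$, Builder can force the position on $[t]$ out of $\cS$.

Let him follow this strategy on $P$. By Lemma~\ref{lem:closed}(ii), each of his moves keeps $P$ closed and the whole board admissible. Using (W3), we answer each move so that the whole board stays in $\W$.
By (W2), the position on $P$ also stays in $\W$. So when it leaves $\cS$, it has a closed part isomorphic to $X$.
\end{proof}

\begin{lemma}[The gluing lemma]\label{lem:glue}
Let $X_0,X_1\in\W$ and $Q=V(X_0)\cap V(X_1)\neq\emptyset$. Suppose that the two vertex orders agree on $Q$, and that $Q$ is closed and independent in $X_0$. Then $X_0\cup X_1\in\W$, for some vertex order extending the two given ones.
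\end{lemma}
\begin{proof}
Fix a winning strategy for Presenter in the $(t(X_0),|Q|,t(X_1))$-survival game, and order his initial set arbitrarily.
We play as Chooser. Along the way we maintain a position $Y\in\W$ on the initial set, starting with no edges, such that the current set $S$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $S$ is closed and independent in $Y$;
\item every marked set $M$ has a set $B_M$, with $B_M\cap S=M$, such that
\begin{itemize}[nosep]
\item $Y[B_M]$ is a copy of $X_0$ in which $M$ corresponds to $Q$,
\item $S\cup B_M$ is closed in $Y$, and
\item every edge of $Y[S\cup B_M]$ lies inside $B_M$.
\end{itemize}
\end{enumerate}

Suppose that Presenter names $P\subset S$. This set is closed and independent, so Lemma~\ref{lem:force} gives $Y'\in\W$ and a set $Z$, closed in $Y'[P]$, that induces a copy of $X_0$.
We mark the set $M'\subset Z$ that corresponds to $Q$, and put $B_{M'}=Z$. The new current set is $S'=(S\setminus P)\cup M'$.

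We check (a) and (b). All edges of $Y'[S]$ lie inside $P$, so $S'$ is independent and all edges of $Y'[S'\cup Z]$ lie inside $Z$.
Both $M'$ and $Z$ are closed in $Y'[P]$. By Lemma~\ref{lem:closed}(iii), with $Z_1=P$ and $Z_2=S\setminus P$, the sets $S'$ and $S'\cup Z$ are closed in $Y'[S]$.
Since $S$ is closed in $Y'$ by Lemma~\ref{lem:closed}(ii), they are closed in $Y'$. This proves (a), and (b) for $M'$.

Now let $M\subset S'$ be any other marked set. The set $S\cup B_M$ is still closed in $Y'$, and each edge it contains lies inside $S$ or inside $B_M$.
By Lemma~\ref{lem:closed}(iii), with $Z_1=S$, $Z_2=B_M$ and $U=S'$, the set $S'\cup B_M$ is closed in $Y'[S\cup B_M]$, and hence in $Y'$.
It contains no new edge, because it meets $S$ in the independent set $S'$. Thus (b) is preserved.

Eventually $S$ contains a set $T$ of size $t(X_1)$ all of whose $|Q|$-element subsets are marked. Apply Lemma~\ref{lem:force} to $T$, obtaining $Y'\in\W$ and a set $Z$, closed in $Y'[T]$, that induces a copy of $X_1$. Let $M\subset Z$ correspond to $Q$; this set is marked.

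The vertices of $S\setminus T$ are isolated in $Y'[S]$, so $Z$ is closed in $Y'[S]$. As before, Lemma~\ref{lem:closed} shows that $Z\cup B_M$ is closed in $Y'$.
The two copies identify $Q$ with $M$ in the same way, since both preserve the order. Hence $Y'[Z\cup B_M]$ is a copy of $X_0\cup X_1$, and it belongs to $\W$ by (W2).
\end{proof}

\section{The 0-statement}\label{sec:zero}
In this section we construct Painter's strategy. Each edge will be assigned a subgraph of bounded size, called its block, and its color will be read from a finite table of blocks.
The resulting colored board need not belong to $\W$. We show instead that each of its small pieces occurs in some member of $\W$, which is enough to make the coloring proper.

We start with the parameters. Put $\lambda_j=k-\theta-j/b$, and let $J\ge0$ be the integer with $\lambda_J=\lambda_*$. Let $h=\max_iv(F_i)$, and define
\[K_j=hr^{J-j}\quad(-1\le j\le J),\qquad L_0=k,\qquad L_{j+1}=2K_j^kL_j\quad(0\le j\le J).\]
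Finally, let $L=L_{J+1}$. A $k$-graph is \emph{blocking} if it has at most $L$ vertices and is not admissible.

\begin{lemma}[The deterministic lemma]\label{lem:det}
If Painter wins the deterministic game, then she has a strategy that keeps the coloring proper on any board, for as long as the board contains no blocking $k$-graph.
\end{lemma}

\begin{lemma}[The probabilistic lemma]\label{lem:prob}
Let $\pi$ be the probability that the random board contains a blocking $k$-graph after $N$ steps, where $N=O(n^{k-\theta})$.
\begin{enumerate}[label=(\roman*)]
\item For the restriction $m\le d$, we have $\pi\to0$.
\item For the restriction $m<d$, we have $\limsup\pi<1$. If moreover $N\ll n^{k-\theta}$, then $\pi\to0$.
\end{enumerate}
\end{lemma}

Most of the work goes into the deterministic lemma, for which we need several definitions.

\begin{definition}
A \emph{history} is a $k$-graph with a linear order on its vertices and a linear order on its edges. The latter is the order of arrival. Subgraphs inherit both orders, and isomorphisms preserve them.

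For $-1\le j\le J$, a history is \emph{$j$-sparse} if every subgraph $H$ with at least one edge and at most $L_{j+1}$ vertices has $\mu(H)\ge\lambda_j$.
\end{definition}

Thus the $(-1)$-sparse histories are the edgeless ones, and the $J$-sparse histories are those with no blocking subgraph.

\begin{definition}
For $0\le j\le J$, a \emph{$j$-block} is a history $A$ with at least one edge and at most $L_j$ vertices, such that $\mu(A)=\lambda_j$ and $\mu(H)>\lambda_j$ for every proper subgraph $H$ with at least one edge.

For a $j$-sparse history $\Gamma$, let $\Gamma^-$ be obtained by deleting the last edge of every $j$-block contained in $\Gamma$. All vertices are kept.
\end{definition}

The only $0$-block is a single edge. A $j$-block $A$ is itself $j$-sparse, and $A^-$ is $A$ without its last edge.

\begin{lemma}\label{lem:blocks}
Let $j\ge0$ and let $\Gamma$ be $j$-sparse.
\begin{enumerate}[label=(\roman*)]
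\item $\Gamma^-$ is $(j-1)$-sparse.
\item If a $j$-block $A\subset\Gamma$ shares an edge with an $i$-block $B\subset\Gamma$, where $i\le j$, then $B\subset A$. In particular, distinct $j$-blocks are edge-disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $H\subset\Gamma^-$ has an edge, at most $L_j$ vertices, and $\mu(H)<\lambda_{j-1}$. Take a minimal such $H$. Since $\Gamma$ is $j$-sparse and $\mu(H)$ is a multiple of $1/b$, we have $\mu(H)=\lambda_j$. So $H$ is a $j$-block, yet its last edge was not deleted. This contradiction proves (i).

In (ii), we have $v(A\cup B)\le2L_j\le L_{j+1}$, and so $\mu(A\cup B)\ge\lambda_j=\mu(A)$. By \eqref{eq:mod}, $\mu(A\cap B)\le\mu(B)$. As $A\cap B$ has an edge and $B$ is a block, $A\cap B=B$.
\end{proof}

\begin{definition}
Let $\Gamma$ be $j$-sparse. We define \emph{the block of} an edge $e$ by recursion on $j$. If $e$ is the last edge of a $j$-block in $\Gamma$, we take that $j$-block. Otherwise we take the block of $e$ in the $(j-1)$-sparse history $\Gamma^-$.

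A subgraph of $\Gamma$ is \emph{full} if it contains the block of each of its edges.
For $R\subset V(\Gamma)$, let $\Gamma_R$ be the union of the vertex set $R$ and the blocks of all edges inside $R$.
\end{definition}

These notions depend on $j$, which will always be specified. Every edge is the last edge of its own block. Also, if $|R|\le K_j$, then
\begin{equation}\label{eq:size}
v(\Gamma_R)\le K_j+\binom{K_j}{k}L_j\le L_{j+1}.
\end{equation}

\begin{lemma}\label{lem:full}
Let $\Gamma$ be $j$-sparse.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma'\subset\Gamma$ is full, then each of its edges has the same block in $\Gamma'$ as in $\Gamma$, both being regarded as $j$-sparse histories.
\item The following subgraphs are full: the board at any earlier time; $\Gamma_R$, for any $R$; and both $A$ and $\Gamma-E(A)$, for any $j$-block $A\subset\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
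For (i), we use induction on $j$. By fullness, an edge of $\Gamma'$ is the last edge of a $j$-block in $\Gamma'$ if and only if it is the last edge of a $j$-block in $\Gamma$, and then the two blocks coincide. Hence $(\Gamma')^-=\Gamma'\cap\Gamma^-$. This subgraph is full in $\Gamma^-$, so the induction hypothesis covers the remaining edges.

For (ii), earlier boards are full because each edge is the last edge of its block.
The statements about $A$ and $\Gamma-E(A)$ follow from Lemma~\ref{lem:blocks}(ii).
Applying this to $\Gamma,\Gamma^-,\dotsc$ in turn shows that the block of every edge is full. Hence so is $\Gamma_R$.
\end{proof}

\begin{definition}
A \emph{table} $\chi$ assigns a color to each isomorphism type of $i$-block, for $0\le i\le J$. The \emph{$j$-coloring} of a $j$-sparse history gives each edge the color that $\chi$ assigns to its block.
\end{definition}

The $j$-coloring uses only the values of $\chi$ on $i$-blocks with $i\le j$.
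By Lemma~\ref{lem:full}, it restricts to the $j$-coloring of every full subgraph. In particular, later edges never change the color of an earlier one. So every table is an online strategy, which produces the $J$-coloring for as long as the board is $J$-sparse.

We now assume that Painter wins, and let $\W$ be the class fixed in Section~\ref{sec:glue}.

\begin{definition}
Let $\Gamma$ be a colored history and let $R\subset V(\Gamma)$. A \emph{model} of $(\Gamma,R)$ is a position $X\in\W$ with $R\subset V(X)$ such that:
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item $X[R]=\Gamma[R]$, as colored $k$-graphs with ordered vertices;
\item $\delta_X(S)\ge\delta_\Gamma(S)$ for every $S\subset R$.
\end{enumerate}
\end{definition}

Passing to a subgraph cannot decrease $\delta$. Consequently:
\begin{equation}\label{eq:up}
\parbox{0.85\textwidth}{If $\Gamma'\subset\Gamma$ is a colored subgraph with $\Gamma'[R]=\Gamma[R]$, then every model of $(\Gamma',R)$ is a model of $(\Gamma,R)$.}
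\end{equation}

\begin{lemma}\label{lem:model}
There is a table with the following property for every $-1\le j\le J$. If $\Gamma$ is a $j$-sparse history with its $j$-coloring, and $R\subset V(\Gamma)$ has $|R|\le K_j$, then $(\Gamma,R)$ has a model.
\end{lemma}
\begin{proof}
We define the table and prove the statement by induction on $j$. For $j=-1$, the edgeless position $\Gamma[R]$ is a model.
Let $j\ge0$, and suppose that the table has been defined on $i$-blocks for $i<j$, and that the statement holds for $j-1$. We first choose the colors of the $j$-blocks.

\begin{claim}\label{cl:color}
Let $A$ be a $j$-block with last edge $e$, and give $A^-$ its $(j-1)$-coloring. Then $e$ can be colored so that $(A,Q)$ has a model for every $Q\subset V(A)$ with $|Q|\le K_j$.
\end{claim}
\begin{proof}
If $e\not\subset Q$, then $(A,Q)$ has a model whatever the color of $e$, by the induction hypothesis and \eqref{eq:up}.
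So, if the claim fails, then for each color $c$ there is a set $Q_c\supset e$, of size at most $K_j$, that has no model when $e$ is colored $c$.
Let $R=Q_1\cup\dotsb\cup Q_r$. Since $|R|\le rK_j=K_{j-1}$, the pair $(A^-,R)$ has a model $X$. By (M1), $e$ is a non-edge of $X$.

Consider $S\subset R$ and $H\subset X+e$ with $S\subset V(H)$.
If $e\notin E(H)$, then
\[\mu(H)\ge\delta_X(S)\ge\delta_{A^-}(S)\ge\delta_A(S).\]
If $e\in E(H)$, then (M2), applied to $S\cup e$, gives some $H'\subset A^-$ with $S\cup e\subset V(H')$ and $\mu(H')\le\mu(H-e)$. As $H'+e$ is a subgraph of $A$ with an edge,
\[\mu(H)\ge\mu(H'+e)\ge\max\{\delta_A(S),\lambda_j\}.\]
Since $X$ is admissible and $\lambda_j\ge\lambda_*$, it follows that $X+e$ is admissible. By (W3), $X+e\in\W$ for some color $c$ of $e$.
The two inequalities above show that $X+e$ is a model of $(A,R)$, and hence of $(A,Q_c)$, when $e$ is colored $c$. This is a contradiction.
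\end{proof}

For each isomorphism type of $j$-block $A$, let $\chi(A)$ be a color given by Claim~\ref{cl:color}.
We now prove the statement for $j$ by a second induction, on $e(\Gamma)$.

By Lemma~\ref{lem:full} and \eqref{eq:up}, we may replace $\Gamma$ with $\Gamma_R$. By \eqref{eq:size}, \emph{every} subgraph of $\Gamma$ with an edge then has $\mu\ge\lambda_j$.
If $\Gamma$ contains no $j$-block, then $\Gamma=\Gamma^-$ is $(j-1)$-sparse and its $j$-coloring is its $(j-1)$-coloring. In this case we are done, as $K_j\le K_{j-1}$.

Otherwise, fix a $j$-block $A\subset\Gamma$, and put $\Gamma'=\Gamma-E(A)$ and $Q=R\cap V(A)$.
By Lemma~\ref{lem:full}, both $A$ and $\Gamma'$ inherit their own $j$-colorings from $\Gamma$.
Thus $(\Gamma',R)$ has a model $X_0$, by the second induction, and $(A,Q)$ has a model $X_1$, by Claim~\ref{cl:color}.
If $Q=\emptyset$, then $X_0$ is a model of $(\Gamma,R)$ by \eqref{eq:up}. So assume that $Q\ne\emptyset$, and rename vertices so that $V(X_0)\cap V(X_1)=Q$.

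Every $H\subset\Gamma'$ is edge-disjoint from $A$, so \eqref{eq:mod} gives
\[\mu(H)-|V(H)\cap V(A)|=\mu(H\cup A)-\mu(A)\ge0.\]
Hence $\delta_{X_0}(Q)\ge\delta_{\Gamma'}(Q)\ge|Q|$, which means that $Q$ is independent and closed in $X_0$.
By the gluing lemma, $X=X_0\cup X_1\in\W$. Moreover, $X[R]=\Gamma'[R]\cup A[Q]=\Gamma[R]$, so (M1) holds.

To verify (M2), let $S\subset R$ and $H\subset X$ with $S\subset V(H)$. Write $H_i=H\cap X_i$ and $T=V(H)\cap Q$. Then
\[\mu(H)=\mu(H_0)+\mu(H_1)-|T|.\]
Since $X_0$ and $X_1$ are models, there are $H_0'\subset\Gamma'$ with $S\cup T\subset V(H_0')$ and $H_1'\subset A$ with $T\subset V(H_1')$, such that $\mu(H_i')\le\mu(H_i)$ for $i=0,1$.
The intersection $H_0'\cap H_1'$ is edgeless and contains $T$. Therefore
\[\delta_\Gamma(S)\le\mu(H_0'\cup H_1')\le\mu(H_0')+\mu(H_1')-|T|\le\mu(H),\]
and $X$ is a model of $(\Gamma,R)$.
\end{proof}

\begin{proof}[Proof of the deterministic lemma]
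Painter follows the table from Lemma~\ref{lem:model}. As long as the board $\Gamma$ has no blocking subgraph, it is $J$-sparse and carries its $J$-coloring.
Suppose that it has a copy of $F_i$ colored $i$, with vertex set $R$. Since $|R|\le h=K_J$, the pair $(\Gamma,R)$ has a model, which also contains this copy. But all members of $\W$ are properly colored.
\end{proof}

\begin{proof}[Proof of the probabilistic lemma]
Let $p=N/\binom nk=O(n^{-\theta})$. There are finitely many blocking $k$-graphs, and each contains a subgraph $H$ with at least one edge and $\mu(H)<\lambda_*$. The expected number of copies of such an $H$ is at most
\[n^{v(H)}p^{e(H)}=n^{\mu(H)}(pn^\theta)^{e(H)}.\]
In (i) we have $\mu(H)<0$, and in (ii) we have $\mu(H)\le0$. Markov's inequality gives both assertions that $\pi\to0$.

It remains to show that $\limsup\pi<1$ in (ii). By monotonicity, we may assume that $N\to\infty$.
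Consider the binomial random $k$-graph with edge probability $2p$. The expected total number of copies of the graphs $H$ above is at most a constant $D$. By Harris's inequality, for large $n$ it contains none of them with probability at least $e^{-2D}$.
A.a.s.\ it has at least $N$ edges, and then $N$ of its edges, chosen at random, are distributed as the board. Hence $1-\pi\ge e^{-2D}-o(1)$.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (i) is the deterministic lemma.
For (ii), call a table \emph{good} if the $J$-coloring of every $J$-sparse history with at most $L$ vertices is proper. The numbers $J$ and $L_j$ are computable and there are finitely many tables, so we can decide whether a good table exists.

If Painter wins, the table from Lemma~\ref{lem:model} is good.
Conversely, a good table colors every $J$-sparse history $\Gamma$ properly. Indeed, a copy of $F_i$ colored $i$ on a set $R$ would also appear in the $J$-coloring of $\Gamma_R$, and $v(\Gamma_R)\le L$ by \eqref{eq:size}. Admissible boards are $J$-sparse, so Painter wins by following that table.
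\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
For rational $d>1/k$, combine the deterministic lemma with Lemma~\ref{lem:prob}(i).
In all other cases covered by the statement we have $d<m^*$. Then we apply the same argument to a rational $d'$ with $\max\{d,1/k\}<d'<m^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A winning strategy for Builder produces only finitely many boards. So it also wins under $m\le d_0$, where the rational number $d_0$ is the largest density of these boards.
This shows that (b) implies (a). It also shows that Painter always wins under the restriction $m<m^*$.

Assume (a), and let $d=m^*$. Suppose that Painter wins under $m\le d$. Choose $d'>d$ such that no fraction with denominator at most $L$ lies in $(d,d']$.
A board with $m\le d'$ then has no blocking subgraph, so by the deterministic lemma Painter also wins under $m\le d'$. This gives $m^*\ge d'$, a contradiction. Thus (a) implies (b).

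Assume (a) and (b). Theorem~\ref{thm:one} shows that $P(n,N)\to1$ for $N\gg n^{k-1/m^*}$.
Now apply the deterministic lemma and Lemma~\ref{lem:prob}(ii) to the restriction $m<m^*$. They give $P(n,N)\to0$ for $N\ll n^{k-1/m^*}$, and $\limsup P(n,N)<1$ for $N=O(n^{k-1/m^*})$. In particular, (c) holds.

Finally, assume (c). Corollary~\ref{cor:lower} gives $\alpha\ge k-1/d$ for every $d\in(1/k,m^*)$, and Theorem~\ref{thm:one} gives $\alpha\le k-1/d$ for every $d>m^*$. Hence $\alpha=k-1/m^*$, and $m^*$ is rational.
\end{proof}

\end{document}
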